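\documentclass[prd,twocolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\newcommand{\E}{{\cal E}}
\newcommand{\D}{{\cal D}}
\newcommand{\V}{{\cal V}}
\newcommand{\T}{{\sf T}}
\newcommand{\mom}{{\sf m}_\ell}
\begin{document}
\title{Exact Newtonian viscous counterparts of tidally interacting
black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The tidal work, torque, and heating of a black hole are known to agree
with those of a Newtonian viscous body when the tide is quadrupolar
and terms quadratic in the spin are discarded. Each of these
restrictions can be removed, but not both together. First, there is a
single self-gravitating ball of Navier--Stokes fluid that reproduces
the low-frequency fluxes of a nonrotating black hole at every
multipole order. Its radius must be $GM/2c^2$, and its viscosity
profile is constructed explicitly. Second, for every nonzero Kerr spin
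there is a secularly stable, viscous Maclaurin spheroid, with the mass
and angular velocity of the black hole, that reproduces the
quadrupolar torque and heating exactly in the spin, for every
orientation of the tide. Third, no convex, rigidly rotating, viscous
body reproduces all the multipolar heating rates of a rotating black
hole, even when errors that grow subexponentially with the multipole
order are tolerated.
\end{abstract}
\maketitle

\section{Introduction and summary}

\subsection*{Context of this work}

Hartle \cite{hartle} observed that a black hole in a tidal field
exchanges energy and angular momentum in the manner of a viscous
planet, and the observation became part of the membrane paradigm
\cite{membrane}. Poisson \cite{poisson09} made it quantitative. He
showed that the horizon fluxes produced by a quadrupolar tide coincide
with the work, torque, and heating of a Newtonian body of radius $a$,
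Love number $k_2$, and viscous delay $\tau$, provided that
\begin{equation}
(k_2\tau)\,a^5=\tfrac{16}{15}M^6
\label{eq:poisson}
\end{equation}
and that terms of relative order $\chi^2$ are dropped. Here $M$ is the
black-hole mass, $\chi:=J/M^2$ is its dimensionless spin, and $G=c=1$.

The black-hole side of this comparison has since been developed much
further. The dissipative response is known for all multipole orders
and all spins \cite{letiec,chia,cdi}, in agreement with the older
absorption probabilities \cite{page}; Ref.~\cite{review} is a recent
review. The Newtonian side has remained an assignment of effective
coefficients to individual modes. The closest work is that of
Glampedakis, Kapadia, and Kennefick \cite{gkk}, who matched the torque
exerted by an equatorial companion to that on a slowly rotating
anisotropic star by defining an effective Love number, viscosity, and
anisotropy. Sherf \cite{sherf} and Biggs and Maldacena \cite{biggs}
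compared the quadrupolar absorption of black holes and of viscous
matter. Bonga and Yang \cite{bonga} built Newtonian bodies that share
the permanent multipole moments of a Kerr black hole.

Equation (\ref{eq:poisson}) fits one number, and this can always be
done by adjusting a viscosity. In this paper I ask whether {\it one}
body, obeying the equations of fluid mechanics with a positive
viscosity, can produce all the numbers at once. The answer is yes for
all multipole orders at zero spin, yes for all spins at quadrupole
order, and no for all multipole orders at nonzero spin.

\subsection*{Black-hole fluxes}

A tidal environment is described by a potential
\begin{equation}
U=\sum_{\ell\geq2}\sum_m u_{\ell m}(t)\,r^\ell Y_{\ell m},
\end{equation}
whose gradient is the force per unit mass. For a black hole the
amplitudes are defined in the usual way \cite{letiec}: the $(\ell,m)$
mode of the Weyl scalar $\psi_0$ behaves as
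$-[(\ell+2)!/(\ell-2)!]^{1/2}u_{\ell m}r^{\ell-2}\,{}_2Y_{\ell m}$ when
$r\gg M$. As in Ref.~\cite{poisson09}, the tide is weak, slowly
varying, and gravito-electric.

Let $r_+:=M(1+\sqrt{1-\chi^2})$, $\Omega_H:=\chi/(2r_+)$, and
$\D u_{\ell m}:=\dot u_{\ell m}+im\Omega_Hu_{\ell m}$. With the
identifications $\dot W=\dot M$ and $\dot Q=(\kappa/8\pi)\dot A$, in
which $\kappa$ is the surface gravity and $A$ the horizon area, the
known fluxes are \cite{page,poisson04,letiec,chia}
\begin{subequations}
\label{eq:fluxes}
\begin{align}
\dot W&=\sum h_{\ell m}\,
{\rm Re}\bigl(\dot{\bar u}_{\ell m}\D u_{\ell m}\bigr),\\
\dot J&=-\sum m\,h_{\ell m}\,
{\rm Im}\bigl(\bar u_{\ell m}\D u_{\ell m}\bigr),\\
\dot Q&=\sum h_{\ell m}\,|\D u_{\ell m}|^2,
\end{align}
\end{subequations}
where
\begin{align}
h_{\ell m}&=\frac{Mr_+}{2\pi}(2M)^{2\ell}\,
\frac{(\ell+2)!(\ell-2)!}{[(2\ell)!]^2}
\nonumber\\&\quad\times
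\prod_{n=1}^\ell\bigl[n^2(1-\chi^2)+m^2\chi^2\bigr].
\label{eq:hlm}
\end{align}
I use these in two regimes: a stationary tide with any $\chi<1$, and a
slowly varying tide with $\chi\to0$. In the second regime $h_{\ell m}$
reduces to
\begin{equation}
h_\ell=\frac{M^2}{4}\Bigl(\frac M2\Bigr)^{2\ell}
\frac{(\ell+1)(\ell+2)(2\ell+1)^2}{\ell(\ell-1)}\,G_\ell,
\label{eq:hl}
\end{equation}
with $G_\ell:=\Gamma(\ell+1)^2/\Gamma(\ell+\frac32)^2$. For
$U=-\frac12\E_{jk}x^jx^k$ one has
$\sum_m|u_{2m}|^2=\frac{2\pi}{15}\E_{jk}\E^{jk}$, and
$h_2=8M^6/3\pi$ returns the familiar
$\dot M=\frac{16}{45}M^6\dot\E_{jk}\dot\E^{jk}$.

For a stationary quadrupolar tide, with the spin along the $z$-axis,
put $\E_1:=\E_{13}+i\E_{23}$ and
$\E_2:=\frac12(\E_{11}-\E_{22})+i\E_{12}$. The torque is then
\begin{equation}
\dot J=-\frac{\dot Q}{\Omega_H}
=-M\Omega_H\bigl(\lambda_1|\E_1|^2+4\lambda_2|\E_2|^2\bigr),
\label{eq:torque}
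\end{equation}
where
\begin{subequations}
\label{eq:lambdaK}
\begin{align}
\lambda_1&=\tfrac{16}{45}M^4r_+\bigl(1-\tfrac34\chi^2\bigr),\\
\lambda_2&=\tfrac{16}{45}M^4r_+\bigl(1+3\chi^2\bigr).
\end{align}
\end{subequations}
This is Eq.~(1.3) of Ref.~\cite{poisson09} written in components.

\subsection*{A sphere that is exact at every multipole order}

The fluxes of a spherical Newtonian body have the form of
Eqs.~(\ref{eq:fluxes}), with $h_{\ell m}$ replaced by
\begin{equation}
n_\ell:=\frac{2\ell+1}{2\pi}(k_\ell\tau_\ell)\,a^{2\ell+1}.
\label{eq:nl}
\end{equation}
Equation (\ref{eq:poisson}) says that $n_2=h_2$. The uniform fluid of
Ref.~\cite{poisson09} cannot achieve $n_\ell=h_\ell$ for all $\ell$.
With a kinematic viscosity $\nu$ it has \cite{darwin}
\[
k_\ell\tau_\ell=\frac{3(2\ell^2+4\ell+3)}{4\ell(\ell-1)}
\frac{a\nu}{M}.
\]
If $a=2M$ and $\nu$ is tuned to the quadrupole, the octupole is too
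large by a factor $308/19\simeq16$. If $a$ and $\nu$ are tuned to
$\ell\to\infty$, then $h_2/n_2=1024/(285\pi)\neq1$.

My first result is that a stratified fluid succeeds. Let $x:=r/a$, and
give an incompressible fluid ball of mass $M$ the density profile
$\rho\propto1-\frac53\epsilon x^2$. {\it For every sufficiently small
$\epsilon>0$ there is a unique continuous function $w(x)$ such that
the radius and shear viscosity
\begin{equation}
a=\frac{GM}{2c^2},\qquad \eta=\frac{8c^5}{G^2M}\,w(x)
\label{eq:body}
\end{equation}
produce $n_\ell=h_\ell$ for every $\ell\geq2$, and this function is
strictly positive.} The agreement is exact at finite $\epsilon$. The
profile is given by a convergent series (Sec.~II G), and it differs
uniformly by $O(\epsilon)$ from
\begin{equation}
w_0(x)=\frac2\pi\biggl[x^3K'(x)
+\frac32\int_x^1(5y^2-x^2)K'(y)\,dy\biggr],
\label{eq:w0}
\end{equation}
where $K'(x)$ is the complete elliptic integral of the first kind with
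modulus $\sqrt{1-x^2}$. This function equals $15\pi/16$ at the center
and $1$ at the surface.

The radius is not a matter of choice. Any stably stratified,
incompressible ball with $n_\ell=h_\ell$ for all $\ell$, whatever its
mass, density, and positive viscosity profile, has $a=GM/2c^2$
(Sec.~II E). This is the radius of the horizon in isotropic
coordinates.

\subsection*{A spheroid that is exact in the spin}

The $\chi^2$ terms in Eqs.~(\ref{eq:lambdaK}) were set aside in
Ref.~\cite{poisson09} as relativistic corrections. They are large: the
ratio $\lambda_2/\lambda_1$ runs from $1$ to $16$. My second result is
that they can be reproduced by the Coriolis and centrifugal forces in
an ordinary fluid. {\it For every $0<\chi<1$ there is a secularly
stable Maclaurin spheroid of mass $M$ and angular velocity $\Omega_H$,
with an isotropic viscosity proportional to its pressure, whose torque
and heating are given by Eqs.~(\ref{eq:torque}) and (\ref{eq:lambdaK})
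for every stationary $\E_{jk}$} (Sec.~III). Neither the rotation nor
the viscosity is treated as small. When $\chi\ll1$ the radius of the
spheroid comes out as $2.03\,GM/c^2$.

\subsection*{The two extensions cannot be combined}

Let $D_{\ell m}$ be the least heating that can be produced by a
stationary tide of the form
\begin{equation}
{\rm Re}\Bigl(r^\ell Y_{\ell m}
+\sum_{\ell'<\ell}u_{\ell'}\,r^{\ell'}Y_{\ell'm}\Bigr).
\label{eq:monic}
\end{equation}
The minimization makes $D_{\ell m}$ insensitive to redefinitions in
which an amplitude $u_{\ell m}$ is shifted by multiples of those of
higher order, as happens when spherical harmonics are traded for
spheroidal ones. For a black hole
$D_{\ell m}=\frac12m^2\Omega_H^2h_{\ell m}$.

My third result is an inequality. {\it Every convex, axisymmetric,
rigidly rotating viscous body that meets the conditions of Sec.~IV A
satisfies
\begin{equation}
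D_{\ell m}\leq e^{o(\ell)}\,
\frac{(\ell+m)!(\ell-m)!}{(\ell!)^2}\,D_{\ell2}
\label{eq:universal}
\end{equation}
uniformly for $2\leq m\leq\ell$, and every black hole with $0<\chi<1$
violates this by a factor that is exponential in $\ell$.} The body may
be compressible, stratified, or elastic, and may have any mass, size,
and nonzero angular velocity.

All three results concern the irreversible exchanges of
Eqs.~(\ref{eq:fluxes}). The static Love numbers of the fluid bodies do
not vanish, while those of a black hole do \cite{bp}, and precessional
torques are not matched. The bodies are solutions of Newtonian theory,
and they are too compact to serve as models of real stars.

\subsection*{Plan of the paper}

The sphere is constructed in Sec.~II and the spheroid in Sec.~III.
Equation (\ref{eq:universal}) and its violation are established in
Sec.~IV.

\section{Nonrotating black hole; all multipole orders}

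\subsection{Assumptions}

We consider a self-gravitating ball of incompressible fluid with a
free surface at $r=a$. Each fluid element retains its density. The
unperturbed density is smooth and positive, with $\rho'<0$ for
$0<r\leq a$, so that the stratification is stable. The viscosity
$\eta(r)$ is continuous and positive on $[0,a]$. We let $g(r)$ be the
gravitational acceleration, $g_a:=g(a)$, and $L:=\ell(\ell+1)$.

The low-frequency limit is taken at fixed $\ell$ and fixed density
profile. It does not commute with the limit of uniform density, in
which buoyancy disappears and the flow is the one found in
Ref.~\cite{poisson09}.

\subsection{Fluid equations}

The tide $r^\ell Y_{\ell m}e^{-i\omega t}$ drives a divergence-free,
poloidal displacement
\begin{equation}
\bm\xi=fY_{\ell m}\,\hat{\bm r}
+\frac{rf'+2f}{L}\,r\bm\nabla Y_{\ell m},
\label{eq:xi}
\end{equation}
which is determined by its radial part $f(r)$. We multiply the
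linearized Navier--Stokes equation by $\bar{\bm\zeta}$, where
$\bm\zeta$ is another field of this type, integrate by parts, and
impose the stress-free condition at the surface. This gives
\begin{equation}
E(\bm\zeta,\bm\xi)-i\omega V(\bm\zeta,\bm\xi)
-\omega^2\langle\bm\zeta,\bm\xi\rangle
=\int\bar f_\zeta\,r^\ell\,d\mu.
\label{eq:weak}
\end{equation}
Here $\langle\bm\zeta,\bm\xi\rangle
:=\int\rho\,\bar{\bm\zeta}\cdot\bm\xi\,d^3x$, and
$d\mu:=r^2[-\rho'+\rho(a)\delta(r-a)]\,dr$ is a positive measure. The
viscous and potential-energy forms are
\begin{align}
V(\bm\zeta,\bm\xi)&:=2\int\eta\,
\partial_{(j}\bar\zeta_{k)}\,\partial_{(j}\xi_{k)}\,d^3x,\\
E(\bm\zeta,\bm\xi)&:=\int\bar f_\zeta\,(gf-{\cal G}f)\,d\mu,
\end{align}
in which
\begin{equation}
({\cal G}f)(r):=\frac{4\pi}{2\ell+1}
\int\frac{r_<^\ell}{r_>^{\ell+1}}f(r')\,d\mu(r')
\end{equation}
is the perturbation of the body's own potential. The angular
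integrations in $V$ yield
\begin{align}
V(\bm\xi,\bm\xi)&=\int_0^a\eta\biggl[3|rf'|^2
+\frac{L-2}{L}|rf'+2f|^2
\nonumber\\&\quad
+\frac1L\bigl|r^2f''+2rf'+(L-2)f\bigr|^2\biggr]dr.
\label{eq:Vradial}
\end{align}

When $\ell=1$, integration by parts gives ${\cal G}1=g$. For
$\ell\geq2$ we therefore have $0\leq{\cal G}1\leq3g/(2\ell+1)$. Since
the kernel is positive and symmetric, it follows that
\begin{equation}
E(\bm\xi,\bm\xi)\geq\frac{2\ell-2}{2\ell+1}\int g|f|^2\,d\mu.
\label{eq:Epos}
\end{equation}
Fields with $\ell\geq2$ are orthogonal to rigid motions, so that by
Korn's inequality $V^{1/2}$ is equivalent to the Sobolev $H^1$ norm.
The Lax--Milgram theorem then guarantees that Eq.~(\ref{eq:weak}) has
a unique solution for each real $\omega\neq0$.

\subsection{Static tide}

At $\omega=0$ the solution is the classical equilibrium tide
$\bm\xi_0$ (see, for example, Ref.~\cite{ogilvie}), for which
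\begin{equation}
gf=r^\ell+{\cal G}f.
\label{eq:static}
\end{equation}
Applying the radial Laplacian and using $g'+2g/r=4\pi\rho$, we obtain
Clairaut's equation
\begin{equation}
(r^2g^2f')'=(L-2)\,g^2f.
\label{eq:clairaut}
\end{equation}
The junction of the potential at $r=a$ requires
\begin{equation}
af'(a)+(\ell-1)f(a)=(2\ell+1)\,a^\ell/g_a.
\label{eq:junction}
\end{equation}
The regular solution behaves as $r^{\ell-1}$ at the center, and
$\bm\xi_0$ is smooth.

\subsection{Work, torque, and heating}

We first verify that the dissipation in a slow tide may be computed on
$\bm\xi_0$, although this field does not satisfy the viscous boundary
condition. We write $\bm\xi=\bm\xi_0+\bm\delta$ and choose
$\bm\zeta=\bm\delta$ in Eq.~(\ref{eq:weak}). The imaginary part is
\begin{equation}
V(\bm\delta,\bm\delta)=-{\rm Re}\,V(\bm\delta,\bm\xi_0)
-\omega\,{\rm Im}\langle\bm\delta,\bm\xi_0\rangle,
\label{eq:imag}
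\end{equation}
so $\bm\delta$ stays bounded in $H^1$ as $\omega\to0$. The real part
then gives $E(\bm\delta,\bm\delta)=O(\omega)$. By Eq.~(\ref{eq:Epos})
and the condition $\rho'<0$, every weak limit of $\bm\delta$ has $f=0$,
and therefore vanishes. The right-hand side of Eq.~(\ref{eq:imag})
consequently tends to zero, and $\bm\xi\to\bm\xi_0$ in $H^1$.

The induced multipole moment is
$I:=\int\delta\rho\,r^\ell\bar Y_{\ell m}\,d^3x
=\int r^\ell f\,d\mu=E(\bm\xi_0,\bm\xi)$. Choosing
$\bm\zeta=\bm\xi_0$ in Eq.~(\ref{eq:weak}), we find
\begin{equation}
I=I_0+i\omega\,n_\ell+o(\omega),\qquad
n_\ell=V(\bm\xi_0,\bm\xi_0).
\label{eq:nV}
\end{equation}
The Love number and delay are defined by
$I_0=(2\ell+1)k_\ell a^{2\ell+1}/2\pi$ and $\tau_\ell=n_\ell/I_0$,
which is Eq.~(\ref{eq:nl}).

In the time domain
$I_{\ell m}=I_0u_{\ell m}-n_\ell\dot u_{\ell m}$. A slow rotation
replaces $\dot u_{\ell m}$ by the corotating derivative
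$\D u_{\ell m}$ if, as in Ref.~\cite{poisson09}, we omit the Coriolis
force and the coupling to the rotational bulge; both are quadratic in
the small frequencies. The work, torque, and heating are
$\sum\bar u_{\ell m}\dot I_{\ell m}$,
$-i\sum m\,\bar u_{\ell m}I_{\ell m}$, and
$\sum n_\ell|\D u_{\ell m}|^2$. After removal of a total time
derivative from the work, these are Eqs.~(\ref{eq:fluxes}) with
$n_\ell$ in place of $h_{\ell m}$.

\subsection{Radius}

Equation (\ref{eq:static}) can be solved by iteration, because
$g^{-1}{\cal G}$ preserves positivity and has norm at most $3/5$ on
bounded functions. Since $g/r$ decreases outward, this gives
\begin{equation}
r^\ell/g\leq f\leq\tfrac52\,a^\ell/g_a.
\end{equation}
Equation (\ref{eq:clairaut}) then bounds $|rf'|$ and $|r^2f''|$ by
$CL\,a^\ell$, with $C$ independent of $\ell$. In the other direction,
the Cauchy--Schwarz inequality applied to
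$a^2f(a)=\int_0^a r(rf'+2f)\,dr$ gives
$\int_0^a(rf'+2f)^2dr\geq3af(a)^2$. Inserting these estimates in
Eq.~(\ref{eq:Vradial}), we obtain
\begin{equation}
2\eta_{\rm min}\,a^{2\ell+1}/g_a^2\leq n_\ell\leq C'L^2a^{2\ell}.
\end{equation}
Thus $n_\ell^{1/2\ell}\to a$. Equation (\ref{eq:hl}) gives
$h_\ell^{1/2\ell}\to M/2$, and agreement at all orders requires
$a=M/2$.

\subsection{Moment problem}

We now give the body the mass $M$ and the radius $a=M/2$, so that
$g_a=4/M$. We set $\eta=(8/M)w(x)$ and
$\rho\propto1-\frac53\epsilon x^2$, for which
$g\propto x(1-\epsilon x^2)$. Substitution of
$f\propto\sum_k\epsilon^kc_kx^{j_k}$, $j_k:=\ell-1+2k$, in
Eq.~(\ref{eq:clairaut}) produces a two-term recurrence, with solution
\begin{equation}
c_0=1,\qquad
c_k=\prod_{n=1}^k\biggl[1-\frac{5}{n(2\ell+2n+1)}\biggr].
\label{eq:ck}
\end{equation}
Every $c_k$ with $k\geq1$ contains the factor
$c_1=2(\ell-1)/(2\ell+3)$. The normalization follows from
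Eq.~(\ref{eq:junction}):
\begin{align}
f&=\frac{(2\ell+1)\,a^\ell}{2(\ell-1)g_aN_\ell}
\sum_{k\geq0}\epsilon^kc_kx^{j_k},\\
N_\ell&:=\sum_{k\geq0}\epsilon^kc_k
\Bigl(1+\frac{k}{\ell-1}\Bigr).
\label{eq:N}
\end{align}

We introduce the moments
\begin{equation}
\mom[w]:=\int_0^1w(x)\,x^{2\ell-2}\,dx
\end{equation}
and the polynomials
\begin{align}
P_{ik}&:=3Lj_ij_k+(L-2)(j_i+2)(j_k+2)
\nonumber\\&\quad
+(j_i^2+j_i+L-2)(j_k^2+j_k+L-2).
\end{align}
These have total degree four in $(\ell,i,k)$, and
\begin{equation}
P_{00}=2(\ell-1)(\ell+1)(2\ell-1)(2\ell+1).
\end{equation}
Equations (\ref{eq:Vradial}) and (\ref{eq:nV}) become
\begin{equation}
n_\ell=\frac{M^2}{4}\Bigl(\frac M2\Bigr)^{2\ell}
\frac{(2\ell+1)^3(2\ell-1)}{2\ell(\ell-1)}\,
\frac{S_\ell[w]}{N_\ell^2},
\end{equation}
where
\begin{equation}
S_\ell[w]:=\sum_{i,k\geq0}\epsilon^{i+k}c_ic_k
\frac{P_{ik}}{P_{00}}\,\mom\bigl[x^{2i+2k}w\bigr].
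\label{eq:S}
\end{equation}
Comparison with Eq.~(\ref{eq:hl}) shows that $n_\ell=h_\ell$ if and
only if
\begin{equation}
S_\ell[w]=N_\ell^2\,
\frac{2(\ell+1)(\ell+2)}{(2\ell-1)(2\ell+1)}\,G_\ell.
\label{eq:moment}
\end{equation}
We must solve these infinitely many equations with one positive
function.

\subsection{Solution}

We work with continuous functions on $[0,1]$ and the supremum norm.
Define
\begin{equation}
(\T_pw)(x):=\int_x^1(x/y)^p\,w(y)\,\frac{dy}{y}.
\end{equation}
An exchange of the order of integration gives
\begin{equation}
\mom[\T_pw]=\frac{\mom[w]}{2\ell-1+p}.
\label{eq:T}
\end{equation}
For $p>0$ the operator $\T_p$ preserves continuity and has norm at most
$1/p$. The operator $\T_0$ is unbounded, but $w\mapsto\T_0(x^{2n}w)$
has norm at most $1/2n$ when $n\geq1$. Equation (\ref{eq:T}) allows us
to replace rational functions of $\ell$ by operators that do not
depend on $\ell$.

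We begin with the right-hand side of Eq.~(\ref{eq:moment}). The
standard integral $\int_0^1x^{2\ell+1}K'(x)\,dx=\frac\pi4G_\ell$ shows
that $\varphi:=\frac2\pi x^3K'$ has moments $\frac12G_\ell$. Moreover,
\[
\frac{4(\ell+1)(\ell+2)}{(2\ell-1)(2\ell+1)}
=1+\frac{15/2}{2\ell-1}-\frac{3/2}{2\ell+1}.
\]
The right-hand side is therefore $N_\ell^2\,\mom[w_0]$, with
$w_0:=(1+\frac{15}2\T_0-\frac32\T_2)\varphi$. This is the function of
Eq.~(\ref{eq:w0}). It is continuous on $[0,1]$, and it is strictly
positive because $5y^2>x^2$ within the range of integration and
$w_0(1)=1$.

Next, multiplication of the moments by $c_k$ is effected by
$\prod_{n=1}^k(1-\frac5n\T_{2n+2})$, whose norm is at most
$\prod_n[1+5/(2n(n+1))]\leq e^{5/2}$. The same bound holds for
$c_k/c_1$, and $c_1/(\ell-1)=2/(2\ell+3)$ corresponds to $2\T_4$.
Equation (\ref{eq:N}) thus defines a norm-convergent series
${\sf N}=1+O(\epsilon)$ such that $\mom[{\sf N}w]=N_\ell\,\mom[w]$.

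Finally, each term of Eq.~(\ref{eq:S}) with $i+k\geq1$ contains the
factor
\begin{equation}
\frac{c_1P_{ik}}{P_{00}}
=\frac{2P_{ik}}{(2\ell-1)(2\ell+1)(2\ell+2)(2\ell+3)},
\end{equation}
from which the pole at $\ell=1$ has cancelled. By partial fractions
this corresponds to a linear combination of $1$, $\T_0$, $\T_2$,
$\T_3$, and $\T_4$, with coefficients bounded by a constant times
$(i+k)^4$. We apply it first, directly to $x^{2i+2k}w$, where $\T_0$
is bounded. The remaining factor $c_ic_k/c_1$ corresponds to an
operator of norm at most $e^5$. Hence
$S_\ell[w]=\mom[(1+{\sf R})w]$, where ${\sf R}$ is independent of
$\ell$ and
\begin{equation}
\|{\sf R}\|\leq C\sum_{n\geq1}(n+1)\,n^4\epsilon^n=O(\epsilon).
\end{equation}

Equations (\ref{eq:moment}) now state that
$(1+{\sf R})w-{\sf N}^2w_0$ has vanishing moments for all $\ell\geq2$.
By the Weierstrass approximation theorem, this holds if and only if the
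function vanishes. When $\epsilon$ is small enough that
$\|{\sf R}\|<1$, the unique solution is
\begin{equation}
w=\sum_{n\geq0}(-{\sf R})^n\,{\sf N}^2w_0=w_0+O(\epsilon).
\end{equation}
The error is uniform and $w_0$ has a positive minimum, so $w>0$ for
small $\epsilon$. This establishes the first result.

\section{Rotating black hole; quadrupole order}

\subsection{Assumptions}

The body is now a homogeneous, incompressible Maclaurin spheroid of
mass $M$, angular velocity $\Omega$, equatorial radius $a$, and polar
radius $b=a\sqrt{1-e^2}$. The tide is stationary in the inertial
frame. We compute the forced motion to first order in $\E_{jk}$ and
disregard free oscillations.

We use Dirichlet's description \cite{chandra}, in which the fluid
element labelled by a point $\bm y$ of the unit ball is at
$\bm x=F(t)\bm y$, with $\det F$ constant. This element is assigned
the viscosity
\begin{equation}
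\eta=\tfrac52\rho\nu\,(1-|\bm y|^2),
\end{equation}
which is proportional to the unperturbed pressure; the constant $\nu$
is the mean kinematic viscosity. Because $\eta$ vanishes on the
surface, so does the viscous stress, and the motion is an exact
solution of the free-boundary problem. This description of a viscous
ellipsoid is not new; compare the virial treatment of
Ref.~\cite{chandra} and the study of tidal disruption by Sridhar and
Tremaine \cite{sridhar}. Tides on spheroids of small, uniform viscosity
are treated in Ref.~\cite{braviner}.

\subsection{Fluid equations}

Let $S:=FF^T$, so that $|\bm y|^2=\bm x\cdot S^{-1}\bm x$, and let
$\Sigma$ be the symmetric part of the velocity gradient
$\dot FF^{-1}$. The pressure is $\frac12\rho\Pi(t)(1-|\bm y|^2)$. The
pressure, viscous, tidal, and self-gravitational accelerations are
then $\Pi S^{-1}\bm x$, $-10\nu\Sigma S^{-1}\bm x$, $-\E\bm x$, and
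$-{\cal A}\bm x$, where
\begin{equation}
{\cal A}=\frac{3M}{2}\int_0^\infty
\frac{(S+u)^{-1}\,du}{\sqrt{\det(S+u)}}.
\end{equation}
All are linear in $\bm x$, and the Navier--Stokes equation reduces to
\begin{equation}
\ddot FF^T=\Pi-({\cal A}+\E)S-10\nu\Sigma.
\label{eq:affine}
\end{equation}

The unperturbed solution has $S_0={\rm diag}(a^2,a^2,b^2)$ and
$\dot F_0=\Omega ZF_0$, where $Z\bm x:=\hat{\bm z}\times\bm x$. We
define
\begin{subequations}
\begin{align}
B_1&:=\frac{3M}{2}\int_0^\infty
\frac{u\,du}{(a^2+u)^2(b^2+u)^{3/2}},\\
B_2&:=\frac{3M}{2}\int_0^\infty
\frac{u\,du}{(a^2+u)^3(b^2+u)^{1/2}}.
\end{align}
\end{subequations}
Elimination of $\Pi$ from Eq.~(\ref{eq:affine}) gives Maclaurin's
relation
\begin{equation}
\Omega^2=e^2B_1.
\label{eq:maclaurin}
\end{equation}
Inspection of the integrands shows that
\begin{equation}
B_1\geq\frac{2M}{5a^3},\qquad 1-e^2<\frac{B_2}{B_1}<1.
\label{eq:Bbounds}
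\end{equation}
The spheroid is secularly stable for $e<e_J$, where $e_J\simeq0.8127$
is the Jacobi bifurcation point, at which $B_2=\Omega^2$
\cite{chandra}. We shall use only that $0.66<e_J^2<\frac23$.

\subsection{Body deformation}

We write $F=(1+X)F_0$ and let $X_s$ be the symmetric part of $X$. To
first order,
\begin{subequations}
\begin{align}
\delta S&=XS_0+S_0X^T,\\
\Sigma&=\dot X_s+\Omega[X_s,Z],\\
\delta(\ddot FF^T)&=(\ddot X+2\Omega\dot XZ+\Omega^2XZ^2)S_0
\nonumber\\&\quad+\Omega^2Z^2S_0X^T.
\end{align}
\end{subequations}
Different azimuthal numbers $m$ decouple. The $m=0$ tide leads to a
neighboring rigid rotation, and produces no torque or heat. For $m=1$
and $m=2$ we have $\delta\Pi=0$, and the identity
$(S+u)^{-1}S=1-u(S+u)^{-1}$ gives
$\delta({\cal A}S)=B_m\,\delta S$.

For $m=2$ the matrix $X$ is constant, symmetric, tracefree, and
confined to the equatorial plane. With $X_2:=X_{11}+iX_{12}$ we have
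$\Sigma_{11}+i\Sigma_{12}=-2i\Omega X_2$, and Eq.~(\ref{eq:affine})
gives
\begin{equation}
2\bigl(B_2-\Omega^2-10i\nu\Omega/a^2\bigr)X_2=-\E_2.
\label{eq:X2}
\end{equation}

For $m=1$ we set $\alpha:=X_{13}+iX_{23}$, $\beta:=X_{31}+iX_{32}$,
and $X_1:=\frac12(\alpha+\beta)$. The corresponding components of
$\delta S$ and $\Sigma$ are $\delta S_1=b^2\alpha+a^2\beta$ and
$\Sigma_1=\dot X_1-i\Omega X_1$. Equation (\ref{eq:affine}) becomes
\begin{subequations}
\begin{align}
b^2\ddot\alpha-\Omega^2a^2\beta+b^2\E_1&=-\Phi,\\
a^2(\ddot\beta-2i\Omega\dot\beta-\Omega^2\beta+\E_1)&=-\Phi,
\end{align}
\end{subequations}
with $\Phi:=B_1\delta S_1+10\nu\Sigma_1$. The forced solution has a
constant $X_1$. The difference of the two equations gives
$\dot\beta=-\dot\alpha=-ie^2\E_1/2\Omega$, which describes the
precession of the body. The first equation, together with
Eq.~(\ref{eq:maclaurin}), then gives
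\begin{equation}
2\bigl(B_1-5i\nu\Omega/b^2\bigr)X_1=-\E_1.
\label{eq:X1}
\end{equation}

\subsection{Torque and heating}

The heating is $2\int\eta\,{\rm tr}\,\Sigma^2\,d^3x
=2\nu M\,{\rm tr}\,\Sigma^2$, or
\begin{equation}
\dot Q=4\nu M\Omega^2\bigl(|X_1|^2+4|X_2|^2\bigr).
\label{eq:Qmac}
\end{equation}

The torque is $\dot J_j=-\frac15M\epsilon_{jkn}(S\E)_{kn}$. Its
$z$-component is
\[
-\tfrac15M\,{\rm Im}\bigl(\overline{\delta S_1}\,\E_1
+4a^2\bar X_2\E_2\bigr),
\]
with $\delta S_1=2b^2X_1+(a^2-b^2)\beta$, and its transverse part is
$\frac i5M(a^2-b^2)\E_1$. To obtain the rate of change of the magnitude
$J$ we project along the angular momentum, which is dual to
$\frac15M(\dot FF^T-F\dot F^T)$. The transverse part of its unit vector
is $-\beta-i(a^2+b^2)\dot\beta/(2\Omega a^2)$. The second term is a
real multiple of $\E_1$ and is orthogonal to the transverse torque.
The first cancels the $\beta$ term in $\delta S_1$. What remains is
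\begin{equation}
\dot J=-\tfrac25M\,{\rm Im}\bigl(b^2\bar X_1\E_1
+2a^2\bar X_2\E_2\bigr)=-\dot Q/\Omega,
\end{equation}
where the last step follows from
Eqs.~(\ref{eq:X2})--(\ref{eq:Qmac}).

The spheroid therefore obeys Eq.~(\ref{eq:torque}), with coefficients
\begin{subequations}
\label{eq:lambdaN}
\begin{align}
\lambda_1^N&=\frac{\nu}{B_1^2+25\nu^2\Omega^2/b^4},\\
\lambda_2^N&=\frac{\nu}{(B_2-\Omega^2)^2+100\nu^2\Omega^2/a^4}.
\end{align}
\end{subequations}

\subsection{Solution}

We set $\Omega=\Omega_H$ and adopt units in which $M=1$. Equation
(\ref{eq:maclaurin}) determines $a$ as a continuous function of $e$. We
must find $e<e_J$ and $\nu>0$ such that Eqs.~(\ref{eq:lambdaN}) agree
with Eqs.~(\ref{eq:lambdaK}). This is not automatic, because
$\lambda_1^N$ and $\lambda_2^N$ are bounded functions of $\nu$.

With $q:=5\nu\Omega/(b^2B_1)$ and $\gamma:=B_2/B_1-e^2$, the two
conditions are
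\begin{align}
\frac{q}{1+q^2}&=y(e):=\frac{5\Omega\lambda_1B_1}{b^2},
\label{eq:cond1}\\
\frac{1-\frac34\chi^2}{1+3\chi^2}
&=R(e):=\frac{\gamma^2+4(1-e^2)^2q^2}{1+q^2}.
\label{eq:cond2}
\end{align}
We examine them on the interval $\frac38\chi^2\leq e^2\leq e_J^2$.

We have $5\Omega\lambda_1=\frac89\chi(1-\frac34\chi^2)
\leq\frac29\chi r_+^2$ and $B_1=\chi^2/(4r_+^2e^2)$. Equation
(\ref{eq:Bbounds}) and $r_+\geq1$ give $a^{-3}\leq5\chi^2/(8e^2)$.
Therefore
\begin{equation}
y\leq\frac{\chi^3}{18e^2(1-e^2)}
\biggl(\frac{5\chi^2}{8e^2}\biggr)^{2/3}.
\end{equation}
The logarithm of the right-hand side is convex in $e^2$, so the maximum
is at an endpoint. At the lower end the bound is at most
$\frac{32}{135}(\frac53)^{2/3}<\frac12$, and at the upper end it is
less than $\frac14$. Hence $y<\frac12$ throughout, and
Eq.~(\ref{eq:cond1}) has a continuous solution $0<q(e)<1$. It satisfies
$q\leq2y$.

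At $e^2=\frac38\chi^2$, Eq.~(\ref{eq:Bbounds}) gives
$1-\frac34\chi^2<\gamma<1-e^2$. It follows that
\begin{equation}
R\geq\gamma^2>\bigl(1-\tfrac34\chi^2\bigr)^2
\geq\frac{1-\frac34\chi^2}{1+3\chi^2},
\end{equation}
because $(1-\frac34\chi^2)(1+3\chi^2)=1+\frac94\chi^2(1-\chi^2)$. At
$e=e_J$ we have $\gamma=0$, $4(1-e_J^2)^2<\frac12$, and
$q^2/(1+q^2)=qy\leq2y^2<\frac18$. There,
\begin{equation}
R<\frac1{16}\leq\frac{1-\frac34\chi^2}{1+3\chi^2}.
\end{equation}
By continuity Eq.~(\ref{eq:cond2}) holds at an intermediate
eccentricity, which lies in the stable range. The viscosity is
$\nu=qb^2B_1/5\Omega>0$. This establishes the second result.

\subsection{Example}

When $\chi\ll1$ we have $q=O(\chi)$, and Eq.~(\ref{eq:cond2}) forces
$e$ to be small. Then $\gamma\simeq1-\frac{10}7e^2$, and the equation
reduces to $e^2\simeq\frac{21}{16}\chi^2+\frac{21}{20}q^2$. Equation
(\ref{eq:cond1}) gives $q\simeq0.010\chi$, so that the second term is
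a correction of one part in $10^4$. With $B_1\simeq2M/5a^3$ we find
\begin{equation}
a\simeq(42/5)^{1/3}M\simeq2.03M,\quad
\nu\simeq1.6\times10^{-3}M.
\end{equation}
The radius, which Eq.~(\ref{eq:poisson}) leaves undetermined, is fixed
by the $\chi^2$ terms at a value within two percent of the
Schwarzschild radius.

\section{Rotating black hole; all multipole orders}

\subsection{Assumptions}

The body now fills a bounded, convex solid of revolution $\V$, with the
origin in its interior, and it rotates rigidly with $\Omega>0$. Its
density is bounded, and is bounded away from zero on compact subsets of
the interior. We apply a stationary tide ${\rm Re}\,U$, where $U$ is a
harmonic polynomial of degree at most $\ell$ and azimuthal number
$m\geq2$. In the corotating frame the frequency is $-m\Omega$, and the
forced displacement satisfies
\begin{equation}
H_m(\bm\zeta,\bm\xi)+im\Omega\,V(\bm\zeta,\bm\xi)
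=\langle\bm\zeta,\bm\nabla U\rangle
\label{eq:general}
\end{equation}
for all admissible $\bm\zeta$ of azimuthal number $m$, a class that
includes the smooth divergence-free fields. The form $V$ may include a
bulk viscosity. The form $H_m$ collects the inertial, Coriolis,
pressure, self-gravitational, and elastic terms. The heating is
$\dot Q=\frac12m^2\Omega^2V(\bm\xi,\bm\xi)$.

We require three properties:
\begin{enumerate}
\item[(i)] $H_m$ is Hermitian;
\item[(ii)] $\langle\bm\xi,\bm\xi\rangle\leq C\,V(\bm\xi,\bm\xi)$, with
$C$ independent of $m\geq2$;
\item[(iii)] for $m=2$ and smooth divergence-free $\bm\zeta$, the
left-hand side of Eq.~(\ref{eq:general}) is bounded in magnitude by
$C\|\bm\zeta\|_2\,V(\bm\xi,\bm\xi)^{1/2}$.
\end{enumerate}
Here $\|\cdot\|_k$ denotes the supremum over $\V$ of all derivatives up
to order $k$.

The first property says that viscosity is the only nonconservative
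force; for fluids it is the result of Lynden-Bell and Ostriker
\cite{lbo}. The other two hold when the shear viscosity lies between
two positive constants and the remaining material coefficients are
bounded. Rigid motions have $|m|\leq1$, so Korn's inequality makes
$V^{1/2}$ equivalent to the $H^1$ norm, uniformly in $m\geq2$. The form
$H_2$ is bounded on $H^1$, since it contains at most one derivative of
each argument in the volume and none on the surface.\footnote{The
spheroid of Sec.~III, whose viscosity vanishes as the distance $d$ to
the surface, is also covered. For fields orthogonal to rigid motions,
the $L^2$ norm of $\bm\xi$ is bounded by the $H^{-1}$ norm of its
strain \cite{amrouche}, and by Hardy's inequality this is bounded by
the $L^2$ norm of $d$ times the strain. This gives (ii). The only term
in $H_2$ that is not bounded on $L^2$ is
$-\oint(\bar{\bm\zeta}\cdot\bm\nabla p)\,\bm\xi\cdot d\bm S
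=-\int\bm\xi\cdot\bm\nabla(\bar{\bm\zeta}\cdot\bm\nabla p)\,d^3x$,
where $p$ is the unperturbed pressure, and (iii) follows.}

We write $X\lesssim Y$ when, for every $\delta>0$, there is a constant
$C_\delta$, independent of $\ell$, $m$, and $U$, such that
$X\leq C_\delta e^{\delta\ell}Y$. This is the meaning of the factor
$e^{o(\ell)}$ in Eq.~(\ref{eq:universal}).

\subsection{Bounds on the heating}

Let $\|U\|_\rho^2:=\langle\bm\nabla U,\bm\nabla U\rangle$. We put
$\bm\zeta=\bm\xi$ in Eq.~(\ref{eq:general}) and take the imaginary
part. By (i) and (ii),
$m\Omega V\leq C\|U\|_\rho V^{1/2}$, so that
\begin{equation}
\dot Q\leq C\|U\|_\rho^2\qquad(m\geq2).
\label{eq:up0}
\end{equation}
Because $U$ is harmonic we may also put $\bm\zeta=\bm\nabla U$, and
(iii) gives
\begin{equation}
\|U\|_\rho^2\leq C\|U\|_3\,\dot Q^{1/2}\qquad(m=2).
\label{eq:low0}
\end{equation}

The various norms of $U$ are interchangeable for our purposes.
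Chebyshev's inequality, applied along each ray from the origin, bounds
a polynomial of degree $\ell$ on $\V$ by
$\exp[\ell\,{\rm arccosh}(2/s-1)]$ times its supremum on the shrunken
body $s\V$, $s<1$. The exponent is less than $\delta\ell$ when $s$ is
close to $1$. We apply this to $U$ and to each of its derivatives. On
$s\V$, the interior estimates for harmonic functions, together with
$U(0)=0$, bound these by a constant times either $\|U\|_\rho$ or
$\|U\|_0$. Hence
\begin{equation}
\|U\|_4\lesssim\|U\|_\rho\lesssim\|U\|_0.
\end{equation}
Equations (\ref{eq:up0}) and (\ref{eq:low0}) now give
\begin{equation}
\dot Q\lesssim\|U\|_0^2\ \ (m\geq2),\qquad
\|U\|_4^2\lesssim\dot Q\ \ (m=2).
\label{eq:twosided}
\end{equation}

\subsection{Change of azimuthal number}

We next convert a tide with $m=2$ into one with a larger $m$. For a
polynomial $P$ of one variable we form Whittaker's integral \cite{ww}
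\begin{equation}
U_m[P]:=\int_0^{2\pi}\!P(z+ix\cos\psi+iy\sin\psi)\,
e^{im\psi}\frac{d\psi}{2\pi},
\end{equation}
where $(x,y,z)$ are Cartesian coordinates. The monomial of degree $n$
is mapped to zero when $n<m$, and otherwise to $A_{nm}r^nY_{nm}$, with
\begin{equation}
|A_{nm}|^2=\frac{4\pi}{2n+1}\,\frac{(n!)^2}{(n+m)!(n-m)!}.
\label{eq:A}
\end{equation}
Let ${\cal S}:=\{z+iy:(0,y,z)\in\V\}$ be the meridional section of the
body, viewed as a region of the complex plane. The horizontal sections
of $\V$ are disks, so the argument of $P$ stays in ${\cal S}$, and
\begin{equation}
\|U_m[P]\|_0\leq\sup_{\cal S}|P|.
\label{eq:forward}
\end{equation}

For $m=2$ there is a converse: if $P(0)=P'(0)=0$, then
\begin{equation}
\sup_{\cal S}|P|\leq C\,\|U_2[P]\|_4,
\label{eq:backward}
\end{equation}
with $C$ depending only on $\V$. To prove it we note that
$\Psi:=-(\partial_x-i\partial_y)^2U_2[P]$ equals $U_0[P'']$. This is a
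function $\Psi(\varpi,z)$ of the cylindrical radius $\varpi$ and of
$z$. Let $p_\pm(y,z):=\frac12[P''(z+iy)\pm P''(z-iy)]$. Abel's
inversion formula, which can be checked on each power of $y$, gives
\begin{equation}
p_+=\frac{\partial}{\partial y}\biggl[y\int_0^{\pi/2}
\Psi(y\sin\theta,z)\sin\theta\,d\theta\biggr].
\end{equation}
The odd part follows from $\partial_yp_-=i\partial_zp_+$ and
$p_-(0,z)=0$. Thus $\sup_{\cal S}|P''|\leq C\|\Psi\|_2$, and two
integrations from the origin give Eq.~(\ref{eq:backward}).

Now take any potential of the form of Eq.~(\ref{eq:monic}) with $m=2$.
It is the real part of $U_2[P]/A_{\ell2}$ for a monic polynomial $P$ of
degree $\ell$ with $P(0)=P'(0)=0$. The real part of
$U_m[P]/A_{\ell m}$ is then of the form of Eq.~(\ref{eq:monic}) with
azimuthal number $m$. Combining Eqs.~(\ref{eq:twosided}),
(\ref{eq:forward}), and (\ref{eq:backward}), and minimizing over the
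original potential, we obtain
\begin{equation}
D_{\ell m}\lesssim|A_{\ell2}/A_{\ell m}|^2\,D_{\ell2}.
\end{equation}
With Eq.~(\ref{eq:A}) and $(\ell+2)!(\ell-2)!\geq(\ell!)^2$, this is
Eq.~(\ref{eq:universal}).

\subsection{Comparison with the black hole}

We let $\ell\to\infty$ with $m=\lfloor\mu\ell\rfloor$ for a fixed
$0<\mu<1$. Since
\[
\frac{(\ell+m)!(\ell-m)!}{(\ell!)^2}
=\prod_{j=1}^m\Bigl(1+\frac{m}{\ell-m+j}\Bigr)
\leq e^{m^2/(\ell-m)},
\]
a Newtonian body satisfies
\begin{equation}
\limsup\frac1\ell\ln\frac{D_{\ell m}}{D_{\ell2}}
\leq\frac{\mu^2}{1-\mu}.
\label{eq:rateN}
\end{equation}

For the black hole we introduce
$\hat\Omega:=\Omega_H/\kappa=\chi/\sqrt{1-\chi^2}$. Equation
(\ref{eq:hlm}) gives
\begin{equation}
\frac{D_{\ell m}}{D_{\ell2}}=\frac{m^2}{4}\prod_{n=1}^\ell
\frac{1+m^2\hat\Omega^2/n^2}{1+4\hat\Omega^2/n^2}.
\end{equation}
The product of the denominators is at most
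$\sinh(2\pi\hat\Omega)/(2\pi\hat\Omega)$. Each numerator is at least
$1$, and it is at least $2$ when $n\leq m\hat\Omega$. For
$\mu\hat\Omega\leq1$ we therefore have
\begin{equation}
\liminf\frac1\ell\ln\frac{D_{\ell m}}{D_{\ell2}}
\geq\mu\hat\Omega\ln2.
\label{eq:rateK}
\end{equation}

The Newtonian bound is quadratic in $\mu$ and the black-hole bound is
linear. For any $\chi>0$ they conflict once $\mu$ is small enough, and
the conflict survives multiplication of the $D_{\ell m}$ by factors
that are subexponential in $\ell$. This establishes the third result.

The obstruction has a simple origin. At large $\ell$ the black-hole
coefficients contain the factor
$\sinh(\pi m\Omega_H/\kappa)/(\pi m\Omega_H/\kappa)$, which grows
exponentially with the corotating frequency $m\Omega_H$. By
Eq.~(\ref{eq:up0}), the power that a viscous body can draw from a force
of given size is bounded independently of this frequency. The factor
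tends to unity when $\chi\to0$ at fixed $\ell$, which is the regime in
which the sphere of Sec.~II succeeds.

\end{document}
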